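# Approximate maximum likelihood estimation for diffusion processes at every sampling frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aït-Sahalia's expansion of the transition density of a scalar diffusion yields an approximate maximum likelihood estimator (AMLE). Existing efficiency results require either that the sampling interval $\delta$ decay polynomially in the sample size $n$, or that $\delta$ be small and the expansion converge. We remove both restrictions for analytic models. After the first $J$ terms are multiplied by explicit weights in $[0,1]$, the estimator is asymptotically equivalent to the full maximum likelihood estimator for every bounded sequence $\delta$ with $n\delta\to\infty$, and $J=n^{o(1)}$ terms suffice. We show that analyticity cannot be replaced by smoothness. For the unweighted AMLE we prove efficiency up to $\delta$ of order $1/\log n$. For each fixed $J\ge1$ we find its leading bias and show that $n\delta^{2J+1}\to0$ is the sharp condition. The requirements $J\ge2$ and $n\delta^3\to\infty$ of Chang and Chen (2011) are not needed.

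*Key words:* asymptotic normality, Borel summation, discrete time observation, maximum likelihood estimation, transition density.

## 1. Introduction

Diffusion models for interest rates and asset prices are fitted to observations taken at times $0,\delta,\dots,n\delta$. The likelihood is a product of transition densities, which are seldom explicit. Aït-Sahalia (1999, 2002) expanded the density in powers of $\delta$ with recursively computable coefficients. Keeping $J$ terms gives the approximate maximum likelihood estimator (AMLE). The basic question is for which $(n,\delta,J)$ it is as good as the full maximum likelihood estimator (MLE).

Chang and Chen (2011, Theorem 3) gave two regimes in which the two estimators have the same limit law:

- $\delta$ is fixed and small, $J\to\infty$ and $n\delta^{2J+2}\to0$;
- $J\ge2$ is fixed, $n\delta^3\to\infty$ and $n\delta^{2J+1}\to0$.

They argued that $J\ge2$ and $n\delta^3\to\infty$ are necessary in the second regime. Their hypotheses include absolute convergence of the expansion.

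Related results concern polynomially small $\delta$. Kessler (1997) and Uchida and Yoshida (2012) constructed efficient contrasts under $n\delta^k\to0$ for any given $k$. Further expansions are due to Li (2013), Yang, Chen and Wan (2019) and Iguchi and Beskos (2025). The closest work is Nguyen (2026), who treats multivariate models with Lipschitz drift, assuming $\delta\le Cn^{-a}$ for some $a>0$. He proves efficiency of the full MLE, and obtains the bias and the sharp rate condition for the fixed order estimator of Yang, Chen and Wan.

For fixed $\delta$, Kristensen, Lee and Mele (2023) showed that expansions of this kind fail to converge in general. One can use Monte Carlo instead [Beskos, Papaspiliopoulos and Roberts (2009)], or the Hermite series of Aït-Sahalia (2002), whose exact coefficients are not explicit.

We ask whether the explicit coefficients can deliver the MLE under the sole requirement $n\delta\to\infty$, which is needed even to estimate the drift consistently. For analytic models they can, once they are weighted (Theorem 2). This covers every fixed $\delta$, however large, and every rate at which $\delta$ may vanish. For models that are only smooth they cannot (Theorem 4).

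We also settle the case of fixed $J$ (Theorems 1 and 3). That part parallels Nguyen's result, for a different expansion and without polynomial decay of $\delta$. Our conditions allow superlinear drift and parameters shared by the drift and the volatility. They restrict us to scalar models, and they exclude the Cox–Ingersoll–Ross model.

The weights combine two known ideas. One is the passage from the wave kernel to the heat kernel [Kannai (1977)]. The other is conformal mapping of the Borel plane [Caprini and Fischer (1999), Costin and Dunne (2020)]. Hargé (2013) proved Borel summability of the heat kernel expansion for certain bounded entire perturbations of a quadratic potential. We need potentials of polynomial growth that are analytic only in a strip, with bounds valid on the whole state space.

Section 2 introduces the weights and bounds the approximation error. Section 3 treats the full MLE. Sections 4 and 5 contain the theorems, and Section 6 gives examples. Conditions (C.1)–(C.4) and all proofs are in the Appendix.

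## 2. Transition density approximation

Consider
$$dX(s)=\mu(X(s);\theta)\,ds+\sigma(X(s);\xi)\,dB(s),\qquad \theta=(\eta',\xi')'\in\Theta\subset\mathbb R^d .$$
The drift may depend on both $\eta$ and $\xi$, and $\xi$ may be absent. We observe $X_t=X(t\delta)$, $0\le t\le n$, from the stationary process with parameter $\theta_0$. Throughout, $\Delta<\infty$ is arbitrary and
$$\delta=\delta_n\in(0,\Delta],\qquad n\delta\to\infty. \tag{2.1}$$

Let $\gamma(x;\xi)=\int_0^x du/\sigma(u;\xi)$. The process $\gamma(X;\xi)$ has unit volatility and drift $\mu_Y=(\mu/\sigma-\partial_x\sigma/2)\circ\gamma^{-1}$. Put $\lambda=-(\mu_Y^2+\partial_y\mu_Y)/2$. Write $y=\gamma(x;\xi)$ and $y_0=\gamma(x_0;\xi)$, and let $\phi_\delta$ be the $N(0,\delta)$ density. By Girsanov's theorem, as in Dacunha-Castelle and Florens-Zmirou (1986), the transition density is
$$f(x|x_0,\delta;\theta)=\frac{\phi_\delta(y-y_0)}{\sigma(x;\xi)}\exp\Big\{\int_{y_0}^y\mu_Y(u;\theta)\,du\Big\}\,R(y|y_0,\delta;\theta). \tag{2.2}$$
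Here, with $B^\circ$ a standard Brownian bridge,
$$R=\mathbb E\,e^{\delta\Lambda},\qquad \Lambda=\int_0^1\lambda\big(y_0+s(y-y_0)+\sqrt\delta B^\circ_s;\theta\big)\,ds. \tag{2.3}$$

Aït-Sahalia's approximation replaces $R$ by $R^{(J)}=\sum_{j=0}^Jc_j\delta^j/j!$, where $c_0=1$ and
$$c_j(y|y_0)=\frac{j}{(y-y_0)^{j}}\int_{y_0}^y(w-y_0)^{j-1}\big\{\lambda(w)c_{j-1}(w|y_0)+\tfrac12\partial_w^2c_{j-1}(w|y_0)\big\}\,dw. \tag{2.4}$$

We now define the weights. Suppose that $\lambda$ is holomorphic in the strip $|\operatorname{Im}y|<\rho$, and fix $\tau\in(0,1)$. Put
$$h=\frac{8\rho}{\pi},\qquad z_J=\frac{\tau h}{2}\log J,\qquad (\operatorname{artanh}w)^{2j}=\sum_{k\ge j}m_{jk}w^{2k}.$$
Let $Z$ have density $(z/\delta)e^{-z^2/(2\delta)}$ on $(0,\infty)$, so that $\mathbb EZ^{2j}=(2\delta)^jj!$. The *tapered expansion* is
$$R^{[J]}=\sum_{j=0}^J\omega_{j,J}\,c_j\frac{\delta^j}{j!},\qquad \omega_{j,J}=\frac{h^{2j}}{(2\delta)^jj!}\sum_{k=j}^Jm_{jk}\,\mathbb E\big\{\tanh^{2k}(Z/h)\,1(Z\le z_J)\big\}. \tag{2.5}$$
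Since $m_{jk}\ge0$, we have $0\le\omega_{j,J}\le1$, and $\omega_{j,J}\uparrow1$ as $J\to\infty$. The weights depend only on $j$, $J$, $\tau$ and $\delta/\rho^2$, so they are computed once.

Let $\bar y=1+|y|+|y_0|$, and let $p$ be the growth exponent in (C.2) and (C.4).

**Proposition 1.** *Assume (C.1), (C.4) and $\sup_{y,\theta}\lambda<\infty$. There is a constant $C$ such that, for all $y,y_0\in\mathbb R$, $\theta\in\Theta$ and $\delta\in(0,\Delta]$:*

*(a) for $J\ge1$,*
$$|R-R^{(J)}|\le e^{C(\bar y+\bar y^p)}\,(32J\delta/\rho^2)^{J+1};$$

*(b) for $J\ge J_0(\tau)$,*
$$|R-R^{[J]}|\le \exp\Big\{C(\bar y+z_J)-\frac{z_J^2}{2\delta}\Big\}+\exp\big\{Cz_J(\bar y+z_J)^p-J^{1-\tau}\big\}.$$

*In (b), $C$ depends on $\rho$ only through the constant in (C.4).*

Thus, for every fixed $\delta$, the tapered expansion converges with error at most
$$\exp\{-(8\tau^2+o(1))\rho^2(\log J)^2/(\pi^2\delta)\}.$$
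The next result shows that some weighting is needed. It also shows that no use of the same coefficients can improve the constant $8$ that is approached as $\tau\uparrow1$.

**Proposition 2.** *Let $\sigma=1$ and fix $\delta>0$.*

*(a) If $\mu(x)=-\nu\tanh x$, with $\nu>0$ not an integer, then $\sup_J|R^{(J)}(y|y_0,\delta)|=\infty$ for all $y,y_0$.*

*(b) For each $J$ there are two drifts with the same $c_0(0|0),\dots,c_J(0|0)$ whose values of $R(0|0,\delta)$ differ by at least*
$$\exp\{-(8+o(1))\rho^2(\log J)^2/(\pi^2\delta)\}.$$
*Their functions $\lambda$ are holomorphic in $|\operatorname{Im}y|<\rho$ and bounded there uniformly in $J$.*

Let $\ell_n(\theta)=\sum_{t=1}^n\log f(X_t|X_{t-1},\delta;\theta)$. Define $\ell_n^{(J)}$ and $\ell_n^{[J]}$ by replacing $R$ with $R^{(J)}$ and $R^{[J]}$, the logarithm of a nonpositive number being $-\infty$. Measurable maximizers of these three functions are the MLE $\hat\theta_n$, the AMLE $\hat\theta_n^{(J)}$ and the *tapered AMLE* $\hat\theta_n^{[J]}$.

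## 3. Preliminaries

Let $I(\delta)$ be the Fisher information of one transition at $\theta_0$, and let $E_d$ be the identity matrix. Let $D$ be the diagonal matrix with entries $\sqrt{n\delta}$ for $\eta$ and $\sqrt n$ for $\xi$. Put
$$\Gamma(\delta)=nD^{-1}I(\delta)D^{-1},\qquad K_n(\theta)=-D^{-1}\nabla^2\ell_n(\theta)D^{-1},$$
$$\Gamma_\eta=\mathbb E(\sigma^{-2}\nabla_\eta\mu\,\nabla_\eta\mu'),\qquad \Gamma_\xi=2\,\mathbb E(\sigma^{-2}\nabla_\xi\sigma\,\nabla_\xi\sigma'),$$
where the integrands are evaluated at $(X_0;\theta_0)$.

**Proposition 3.** *Assume (C.1)–(C.3) and (2.1).*

*(a) Any $\tilde\theta_n$ with $\ell_n(\tilde\theta_n)\ge\sup_\Theta\ell_n-o_p(n\delta)$ is consistent.*

*(b) $\Gamma(\delta)$ extends to a continuous positive definite function on $[0,\Delta]$, with $\Gamma(0)=\operatorname{diag}(\Gamma_\eta,\Gamma_\xi)$. Uniformly on shrinking neighborhoods of $\theta_0$, $K_n(\theta)=\Gamma(\delta)+o_p(1)$, and the off-diagonal blocks of $K_n$ are $O_p(\sqrt\delta)$.*

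*(c) $D(\hat\theta_n-\theta_0)=\Gamma(\delta)^{-1}D^{-1}\nabla\ell_n(\theta_0)+o_p(1)$, and $\sqrt nI^{1/2}(\delta)(\hat\theta_n-\theta_0)\to_dN(0,E_d)$.*

For $\delta\to0$, the matrix $\Gamma(0)$ is the efficiency bound of Gobet (2002). We call $\tilde\theta_n$ *equivalent to the MLE* if $\sqrt nI^{1/2}(\delta)(\tilde\theta_n-\hat\theta_n)\to_p0$. By (b), this is the same as $D(\tilde\theta_n-\hat\theta_n)\to_p0$. By (c), it implies
$$\sqrt nI^{1/2}(\delta)(\tilde\theta_n-\theta_0)\to_dN(0,E_d). \tag{3.1}$$

The following transfer argument is familiar; compare Nguyen (2026, Theorem 2).

**Proposition 4.** *Assume (C.1)–(C.3) and (2.1). If $\sup_\Theta|\tilde\ell_n-\ell_n|\to_p0$, then any maximizer $\tilde\theta_n$ of $\tilde\ell_n$ is equivalent to the MLE, and $2\{\tilde\ell_n(\tilde\theta_n)-\tilde\ell_n(\theta_0)\}\to_d\chi^2_d$.*

## 4. Consistency

For fixed $J$, the polynomial $R^{(J)}$ can be negative at extreme observations. In this section and in Section 5.2 we therefore replace $\log R^{(J)}$ by $\operatorname{Log}R^{(J)}$. Here $\operatorname{Log}$ is a smooth function on $\mathbb R$ that equals $\log$ on $[1/2,\infty)$ and has bounded derivatives of every positive order.

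If $\delta(\log n)^k\to0$ for all $k$, this leaves the criterion unchanged with probability tending to one. In particular it does so when $n\delta^{2J+1}$ is bounded.

With $Y_0=\gamma(X_0;\xi_0)$, define
$$b_J=-\frac{1}{(J+1)!}\,\Gamma_\eta^{-1}\,\mathbb E\,\nabla_\eta c_{J+1}(Y_0|Y_0;\theta_0).$$

**Theorem 1.** *Assume (C.1)–(C.3). If $J\ge1$ is fixed, $\delta\to0$ and $n\delta\to\infty$, then $\hat\theta_n^{(J)}$ is consistent, and*
$$\hat\eta_n^{(J)}-\hat\eta_n=\delta^J\{b_J+o_p(1)\},\qquad \hat\xi_n^{(J)}-\hat\xi_n=O_p(\delta^{J+1}).$$

The convergence rates are therefore $\delta^J+(n\delta)^{-1/2}$ for $\eta$ and $\delta^{J+1}+n^{-1/2}$ for $\xi$, with no further condition on $\delta$.

## 5. Asymptotic distribution

### 5.1. Arbitrary $\delta$, $J\to\infty$

The following is our main result.

**Theorem 2.** *Assume (C.1)–(C.4). There is a constant $K$ such that, for every sequence $\delta$ satisfying (2.1), each of the following estimators is equivalent to the MLE and satisfies (3.1):*

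*(i) the tapered AMLE, if*
$$J^{1-\tau}\ge(\log n)^3\quad\text{and}\quad \log J\ge K\big\{(\delta\log n)^{1/2}+\delta(\log n)^{p/(p+1)}\big\};$$

*(ii) the tapered AMLE with $\rho=\log n$, $\tau=1/2$ and $J=\lceil(\log n)^{2p+6}\rceil$, if $\lambda$ is a polynomial in $y$;*

*(iii) the unweighted AMLE, if $K\log n\le J\le\rho^2/(100\delta)$.*

*In each case, twice the approximate log-likelihood ratio at $\theta_0$ converges in law to $\chi_d^2$.*

The choice $J=\lceil n^{1/\log\log n}\rceil$ satisfies (i) for large $n$, whatever the model and the sequence $\delta$. The range in (iii) is nonempty as soon as $\delta\log n$ is below a positive constant. The last assertion gives confidence regions that need no estimate of $I(\delta)$.

### 5.2. Fixed $J$, $\delta\to0$

**Theorem 3.** *Assume (C.1)–(C.3). Let $J\ge1$ be fixed, $\delta\to0$ and $n\delta\to\infty$.*

*(i) If $n\delta^{2J+1}\to0$, then $\hat\theta_n^{(J)}$ is equivalent to the MLE and satisfies (3.1).*

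*(ii) If $b_J\neq0$, then $\hat\theta_n^{(J)}$ satisfies (3.1) only if $n\delta^{2J+1}\to0$.*

*(iii) For every $J\ge1$ there is a model satisfying (C.1)–(C.4) with $b_J\ne0$.*

In particular, the one-term AMLE is efficient whenever $n\delta\to\infty$ and $n\delta^3\to0$. So neither $J\ge2$ nor $n\delta^3\to\infty$ is necessary.

*Remark.* Our parametrization singles out the parameters that enter $\sigma$. A smooth invertible change of parameter adds a term of order $\sqrt n\|\tilde\theta_n-\theta_0\|^2=O_p\{(n\delta^2)^{-1/2}\}$ to the left side of (3.1). Hence (3.1) holds in every parametrization when $n\delta^2\to\infty$. The change $(\eta,\xi)\mapsto(\eta,\xi+\eta^2)$ shows that this condition is sharp.

### 5.3. The role of analyticity

Condition (C.4) cannot be dropped from Theorem 2. Let $g\ge0$ be smooth, not identically zero, and supported in $[-1,0]$. Consider
$$dX=\{-X+\eta g(X)\}\,ds+dB,\qquad |\eta|\le1,\quad \eta_0=0. \tag{5.1}$$
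This model satisfies (C.1)–(C.3).

When $x,x_0>0$, neither the explicit factors in (2.2) nor any $c_j(x|x_0)$ depends on $\eta$. Suppose a criterion is obtained by replacing $R$ with any function of $c_0,c_1,\dots$, linear or not, and using any number of terms. Its maximizers are then determined by the transitions with $\min(X_{t-1},X_t)\le0$.

**Theorem 4.** *In model (5.1), with any fixed $\delta>0$, no estimator that depends only on $\{(t,X_{t-1},X_t):\min(X_{t-1},X_t)\le0\}$ is equivalent to the MLE.*

## 6. Examples

### 6.1. Vasicek model

The model $dX=\kappa(\alpha-X)\,ds+\sigma\,dB$ satisfies (C.1)–(C.4) with $p=1$, on any compact box on which $\kappa,\sigma>0$. Since $\lambda$ is quadratic, Theorem 2(ii) applies.

From (2.4), $c_2(y|y)=\lambda^2+\lambda''/6$. Gaussian moments give $\mathbb E\,\partial_\kappa c_2=\kappa/6$, $\mathbb E\,\partial_\alpha c_2=0$ and $\Gamma_\eta=\operatorname{diag}(1/(2\kappa),\kappa^2/\sigma^2)$. Theorem 1 yields
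$$\hat\kappa_n^{(1)}-\hat\kappa_n=-\kappa^2\delta/6+o_p(\delta).$$
For $\kappa=0.858$ and $\delta=1/12$, the leading term is $-0.0102$. In Table 2 of Chang and Chen (2011), the simulated biases of these two estimators differ by $-0.0096$, $-0.0099$ and $-0.0096$ at the three sample sizes.

### 6.2. Nonlinear drifts

Take $\sigma=1$. The double-well drift $\eta_1x-\eta_2x^3$, with $\eta_2$ bounded away from zero, satisfies the conditions with $p=3$.

The drift $-\nu\tanh x$, with $\nu$ in a compact subinterval of $(0,\infty)$, satisfies them with $p=0$ and any $\rho<\pi/2$. For noninteger $\nu$ its unweighted expansion diverges at every observation, by Proposition 2(a). The tapered AMLE is nevertheless efficient for every $\delta$.

## Appendix

We use the following conditions.

**(C.1)** $\Theta$ is a product of compact convex sets for $\eta$ and $\xi$, and $\theta_0$ is an interior point. The functions $\mu,\sigma$ are $C^\infty$ on a neighborhood of $\mathbb R\times\Theta$. They and each of their partial derivatives have polynomial growth in $x$, uniformly in $\theta$. Also $0<\inf\sigma\le\sup\sigma<\infty$.

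**(C.2)** There are $p\ge0$ and $c,C>0$ such that, for all $\theta$, $\lambda(\cdot;\theta)\le C$ on $\mathbb R$ and $\mu_Y(y;\theta)\operatorname{sign}(y)\le-c|y|^p$ for $|y|\ge C$.

**(C.3)** (i) For each $\delta\in(0,\Delta]$, $I(\delta)$ is invertible, and $f(\cdot|\cdot,\delta;\theta)\ne f(\cdot|\cdot,\delta;\theta_0)$ for $\theta\ne\theta_0$. (ii) $\Gamma_\eta$ and $\Gamma_\xi$ are invertible, $\sigma(\cdot;\xi)\neq\sigma(\cdot;\xi_0)$ for $\xi\ne\xi_0$, and $\mu(\cdot;\eta,\xi_0)\ne\mu(\cdot;\theta_0)$ for $\eta\neq\eta_0$.

**(C.4)** For all $\theta$, $\lambda(\cdot;\theta)$ extends holomorphically to $|\operatorname{Im}y|<\rho$, with $|\lambda(y;\theta)|\le C(1+|y|)^{2p}$ there.

These conditions may be checked after any change of state variable that does not involve $\theta$. If $\varpi$ is the stationary density, then $f(x|x_0)/f(x_0|x)=\varpi(x)/\varpi(x_0)$. So (C.3)(i) holds whenever $\varpi$ determines $\theta$, both globally and to first order. This covers all our examples with $\sigma=1$. For the Vasicek model, (C.3)(i) follows from its Gaussian autoregressive form.

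Our conditions are not nested with those of Chang and Chen. Their (A.4) fails for the model of Proposition 2(a). Their (A.6) fails for the Vasicek model, because $1+\delta c_1$ changes sign over $\Theta$ with positive probability.

Let $\mathcal P$ be the class of functions of $(x,x_0,\delta,\theta)\in\mathbb R^2\times[0,\Delta]\times\Theta$ whose derivatives in $(x,x_0,\theta)$ of every order, including order zero, are jointly continuous and polynomially bounded in $(x,x_0)$, uniformly in $(\delta,\theta)$. By (C.1), it makes no difference whether $(x,x_0)$ or $(y,y_0)$ is used. The letters $c,C$ denote positive constants that may change from line to line.

**Lemma 1.** *Assume (C.1) and $\lambda\le C$. Then $R$, $G=\delta^{-1}\log R$ and $r_J=\delta^{-(J+1)}(R-R^{(J)})$ belong to $\mathcal P$. At $\delta=0$, $G=c_1$ and $r_J=c_{J+1}/(J+1)!$.*

*Proof.* Put $\varepsilon=\sqrt\delta$ in (2.3). Since $\lambda\le C$, we may differentiate under the expectation in $(\varepsilon,y,y_0,\theta)$ any number of times, with polynomial bounds. By the symmetry of $B^\circ$, $R$ is even in $\varepsilon$. Taylor's formula gives an expansion $\sum_{j\le J}\tilde c_j\delta^j/j!$ with remainder in $\delta^{J+1}\mathcal P$.

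The forward equation for (2.2) reads
$$\delta\,\partial_\delta R+(y-y_0)\partial_yR=\delta(\tfrac12\partial_y^2R+\lambda R).$$
Hence $j\tilde c_j+(y-y_0)\partial_y\tilde c_j=j(\lambda\tilde c_{j-1}+\frac12\partial_y^2\tilde c_{j-1})$. The only solution that is smooth at $y_0$ is (2.4), so $\tilde c_j=c_j$.

Jensen's inequality gives $\mathbb E\Lambda\le G\le C$. Let $Q$ be the measure with density $e^{\delta\Lambda}/R$. For a derivative $\partial$ in $(y,y_0,\theta)$,
$$\partial G=\mathbb E_Q\partial\Lambda,\qquad \partial\,\mathbb E_QH=\mathbb E_Q\partial H+\delta\operatorname{Cov}_Q(H,\partial\Lambda).$$
The density of $Q$ is at most $e^m$, where $m=\delta(C-\mathbb E\Lambda)$ is polynomially bounded. Therefore $Q(\|B^\circ\|_\infty>r)\le2e^{m-2r^2}$, and $\mathbb E_Q\|B^\circ\|_\infty^k\le C_k(1+m)^{k/2}$. This bounds all derivatives of $G$. Continuity at $\delta=0$ follows from $G=r_0\int_0^1(1+s\delta r_0)^{-1}ds$. ∎

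Put $N_t=(X_t-X_{t-1})/\sqrt\delta$.

**Lemma 2.** *Assume (C.1), (C.2) and (2.1).*

*(a) All moments of $X_0$ and $N_1$ are bounded. With probability tending to one, $\max_{t\le n}|X_t|\le C(\log n)^{1/(p+1)}$.*

*(b) For square integrable $g_t=g(X_t,X_{t-1})$, $\operatorname{Var}(n^{-1}\sum_tg_t)\le C\,\mathbb Eg_1^2/(n\delta)$.*

*(c) Let $g_t=g^{(1)}+N_t^2g^{(2)}$, with $g^{(i)}\in\mathcal P$ evaluated at $(X_t,X_{t-1})$. Then $\sup_\Theta|n^{-1}\sum_tg_t-\mathbb Eg_1|\to_p0$. Moreover, $\mathbb Eg_1$ extends continuously to $[0,\Delta]\times\Theta$. At $\delta=0$, $(X_1,N_1)$ is replaced by $(X_0,\sigma(X_0;\xi_0)\mathcal N)$, with $\mathcal N$ an independent standard normal variable.*

*Proof.* The density of $Y_0$ is $\varpi_Y\propto\exp(2\int\mu_Y)$, which is at most $C\exp(-c|y|^{p+1})$. A union bound and the Burkholder–Davis–Gundy inequality give (a).

By (C.2), $\sup_{r>0}\int_r^\infty\varpi_Y\int_0^r\varpi_Y^{-1}<\infty$, and likewise on the negative half-line. This is Muckenhoupt's (1972) criterion for a Poincaré inequality, so the reversible process has a spectral gap. The Markov property then gives $|\operatorname{Cov}(g_s,g_t)|\le e^{-c(t-s-1)\delta}\mathbb Eg_1^2$ for $s<t$. Summation gives (b).

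In (c), convergence at each $\theta$ follows from (b). Uniformity follows because $\sup_\Theta\|\nabla_\theta g_t\|$ has bounded mean. The law of $(X_0,X_1,N_1)$ is weakly continuous in $\delta\in[0,\Delta]$, with the stated limit at zero, and its moments are bounded. This gives the continuity. ∎

The next lemma is the key to Proposition 1. Fix $y,y_0$ and put $v=y-y_0$. Let $u$ solve the Goursat problem
$$u_{ab}=2\lambda(y_0+a-b)\,u\quad(a,b\ge0),\qquad u(a,0)=u(0,b)=1. \tag{A.1}$$
Define
$$W(z)=u\Big(\frac{t+v}2,\frac{t-v}2\Big),\qquad t=(v^2+z^2)^{1/2}.$$

**Lemma 3.** *Let $\lambda$ be bounded above and satisfy the bound in (C.4).*

*(a) $|W(z)|\le e^{C(\bar y+z)}$ for $z\ge0$.*

*(b) $R=\mathbb EW(Z)$.*

*(c) $W$ extends to an even holomorphic function on $|\operatorname{Im}z|<2\rho$, with $|W(z)|\le\exp\{C|z|(\bar y+|z|)^p\}$. Its Taylor series is $\sum_jc_jz^{2j}/\{2^j(j!)^2\}$.*

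*The constants depend only on $p$ and the two bounds on $\lambda$.*

*Proof.* (a) Choose $C_0>0$ so that $V=C_0-2\lambda(y_0+a-b)\ge1$. Since $V_a+V_b=0$, (A.1) gives
$$\partial_b(u_a^2+Vu^2)+\partial_a(u_b^2+Vu^2)=2C_0u(u_a+u_b).$$
Let $\mathcal E(t)=\int_0^t(u_a^2+u_b^2+2Vu^2)(a,t-a)\,da$. Integrate the identity over the triangle $a+b\le t$, and use the boundary values and $2|u(u_a+u_b)|\le u_a^2+u_b^2+2Vu^2$. This yields
$$\mathcal E(t)\le2t\max_{a+b\le t}V+C_0\int_0^t\mathcal E(s)\,ds .$$
By Gronwall's inequality, $\mathcal E(t)\le Ct(\bar y+t)^{2p}e^{C_0t}$. Integrating along the line $a+b=t$ from an axis gives $|u-1|\le\{2t\mathcal E(t)\}^{1/2}$. Since $t\le\bar y+z$, (a) follows.

(b) Picard iteration gives $u=\sum_{k\ge0}u_k$, where $u_0=1$ and
$$u_k(a,b)=2^k\int_{\substack{0<a_1<\dots<a_k<a\\0<b_1<\dots<b_k<b}}\ \prod_{i=1}^k\lambda(y_0+a_i-b_i)\,da_i\,db_i. \tag{A.2}$$
Change variables to $y_i=y_0+a_i-b_i$ and $t_i=a_i+b_i$, and put $t_0=0$, $t_{k+1}=t$, $y_{k+1}=y$. The constraints become $t_i-t_{i-1}>|y_i-y_{i-1}|$ for $1\le i\le k+1$. Integrating out the $t_i$,
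$$u_k=\int_{\mathbb R^k}\frac{(t-l)_+^k}{k!}\prod_{i=1}^k\lambda(y_i)\,dy_i,\qquad l=\sum_{i=1}^{k+1}|y_i-y_{i-1}|.$$

Suppose first that $\lambda$ is bounded. Expanding the exponential in (2.3) gives
$$\phi_\delta(v)R=\sum_k\int_{\mathbb R^k}\Phi_k(\delta)\prod_{i=1}^k\lambda(y_i)\,dy_i,$$
where $\Phi_k$ is the convolution in time of the $k+1$ functions $s\mapsto\phi_s(y_i-y_{i-1})$. At $\alpha^2/2$, the Laplace transforms in $\delta$ of $\phi_\delta(x)$ and $(t/\delta)\phi_\delta(t)$ are $e^{-\alpha|x|}/\alpha$ and $e^{-\alpha t}$. Hence
$$\Phi_k(\delta)=\int_0^\infty\frac t\delta\,\phi_\delta(t)\frac{(t-l)_+^k}{k!}\,dt,$$
because both sides have transform $e^{-\alpha l}/\alpha^{k+1}$. All sums and integrals converge absolutely, and we obtain
$$\phi_\delta(v)R=\int_{|v|}^\infty(t/\delta)\phi_\delta(t)\,u\,dt .$$
The substitution $t^2=v^2+z^2$ turns this into (b).

For unbounded $\lambda$, multiply it by smooth cutoffs with values in $[0,1]$ that equal one on growing intervals. The bound (a) is uniform in the cutoff, and each $W(z)$ is eventually unaffected by it. Dominated convergence on both sides proves (b).

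(c) Let $(U_i)$ and $(V_i)$ be independent vectors of $k$ uniform order statistics on $[0,1]$. As $2ab=z^2/2$, (A.2) becomes
$$u_k=\frac{(z^2/2)^k}{(k!)^2}\,\mathbb E\prod_{i=1}^k\lambda\Big(y_0+v\frac{U_i+V_i}2+t\frac{U_i-V_i}2\Big).$$
The expectation is holomorphic in $|\operatorname{Im}t|<2\rho$. It is even in $t$, by exchanging $U$ and $V$. So it is a holomorphic function of $\zeta=t^2$ on the region $\{|\zeta|-\operatorname{Re}\zeta<8\rho^2\}$.

This region is mapped into itself by $\zeta\mapsto\zeta+v^2$, and it contains $z^2$ when $|\operatorname{Im}z|<2\rho$. Each factor in the product has modulus at most $m=C(\bar y+|z|)^{2p}$. The series for $W$ therefore converges locally uniformly in the strip, and
$$|W(z)|\le\sum_k\frac{(m|z|^2/2)^k}{(k!)^2}\le e^{|z|\sqrt{2m}}.$$

Finally, write $W(z)=\sum_j\beta_jz^{2j}$ near zero. By (a), (b) and Watson's lemma, $R$ has the asymptotic expansion $\sum_j\beta_j(2\delta)^jj!$ as $\delta\to0$. Comparison with Lemma 1 identifies $\beta_j$. ∎

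**Proof of Proposition 1.** (a) Let $T_J$ be the Taylor polynomial of $W$ of degree $2J$, so that $R^{(J)}=\mathbb ET_J(Z)$. Cauchy's estimate on $|z|=\rho$ gives $|\beta_j|\le e^{C\bar y^p}\rho^{-2j}$. For $z\le\rho/2$, sum the tail of the Taylor series. For $z>\rho/2$, bound $T_J$ termwise and $W$ by Lemma 3(a). In both cases
$$|W(z)-T_J(z)|\le e^{C(\bar y+\bar y^p+z)}(2z/\rho)^{2J+2}.$$
Now apply the Cauchy–Schwarz inequality, with $\mathbb Ee^{2CZ}$ bounded and $\mathbb EZ^{4J+4}\le(8J\delta)^{2J+2}$.

(b) The map $w\mapsto h\operatorname{artanh}w$ sends the unit disc onto $|\operatorname{Im}z|<2\rho$. So $F(w)=W(h\operatorname{artanh}w)$ is even and holomorphic in the disc. Let $P_J$ be its Taylor polynomial of degree $2J$. By Lemma 3(c), definition (2.5) says exactly that
$$R^{[J]}=\mathbb E\{P_J(\tanh(Z/h))\,1(Z\le z_J)\}.$$

On the circle $|w|=r=(J-1)/(J+1)$ we have $|h\operatorname{artanh}w|\le z_J/\tau$. Hence $|F|\le\exp\{Cz_J(\bar y+z_J)^p\}$ on that circle. If $0\le z\le z_J$ and $w=\tanh(z/h)$, then $w\le(J^\tau-1)/(J^\tau+1)$. Thus $w/r\le1-J^{-\tau}$ for $J\ge J_0(\tau)$. Cauchy's estimate gives
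$$|F(w)-P_J(w)|\le \exp\{Cz_J(\bar y+z_J)^p\}\,J^\tau e^{-2J^{1-\tau}}.$$
After enlarging $J_0$, this is at most the second term in (b).

It remains to bound $\mathbb E\{|W(Z)|1(Z>z_J)\}$. Given $Z>z_J$, the variable $Z^2-z_J^2$ has the law of $Z^2$. By Lemma 3(a), the expectation is at most $e^{C(\bar y+z_J)}e^{-z_J^2/(2\delta)}\mathbb Ee^{CZ}$. This gives the first term. ∎

**Proof of Proposition 2.** (a) Here $\lambda=-\nu^2/2+\nu(\nu+1)\operatorname{sech}^2(y)/2$. Removing the constant multiplies $R$ by $e^{\nu^2\delta/2}$. This does not affect whether the series has a positive radius of convergence, so we remove it.

Problem (A.1) then has a classical hypergeometric solution [see Copson (1958)], which we verify. With $y=y_0+a-b$, put
$$\chi=-\frac{\sinh a\sinh b}{\cosh y_0\cosh y}=\frac{\cosh v-\cosh t}{2\cosh y_0\cosh y}.$$
Differentiation gives $\chi_a\chi_b=-\chi(1-\chi)\operatorname{sech}^2y$ and $\chi_{ab}=-(1-2\chi)\operatorname{sech}^2y$. By the hypergeometric equation, $u={}_2F_1(-\nu,\nu+1;1;\chi)$.

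Suppose the partial sums $R^{(J)}$ were bounded. Then the series would have a positive radius of convergence, so $W$ would be entire by Lemma 3(c). Hence $u$ would be an entire function of $t$ for fixed $v$.

Move $t$ along the polygon through $|v|$, $0$, $i\pi$ and $i\pi+|y+y_0|$. Then $\chi$ increases through real values from $0$ to $1$. Since $\nu$ is not an integer, the hypergeometric function diverges logarithmically at $1$. This is a contradiction.

(b) Compare the zero drift, for which $R=1$, with
$$\mu=T^{2J+1}/(2J+1),\qquad T=\tanh\{\pi y/(4\rho)\}.$$
Since $|T|<1$ in the strip, the corresponding $\lambda$ is bounded there uniformly in $J$. It vanishes to order $2J$ at zero. By (2.3), $c_j(0|0)$ is, for $j\ge1$, a polynomial without constant term in $\lambda(0),\dots,\lambda^{(2j-2)}(0)$. So $c_j(0|0)=0$ for $1\le j\le J$.

On the real line $\lambda\le-\mu^2/2\le0$. For $y\ge y_J=(2\rho/\pi)\log J$ we have $T\ge(J-1)/(J+1)$, and hence $\lambda\le-cJ^{-2}$ when $J\ge2$. Since $\Lambda$ is bounded and nonpositive,
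$$1-R\ge c\,\delta\,\mathbb E|\Lambda|\ge c\,\delta J^{-2}\int_0^1\mathbb P(\sqrt\delta B_s^\circ\ge y_J)\,ds .$$
Restricting $s$ to small neighborhoods of $1/2$ shows that the right side is at least $\exp\{-(2+o(1))y_J^2/\delta\}$, as claimed. ∎

**Proof of Proposition 3.** By passing to subsequences we may assume that $\delta\to\delta_*\in[0,\Delta]$. Put
$$M(x;\theta)=\int_0^{\gamma(x;\xi)}\mu_Y(u;\theta)\,du,\qquad A_t(\xi)=-\log\sigma(X_t;\xi)-\frac{\{\gamma(X_t;\xi)-\gamma(X_{t-1};\xi)\}^2}{2\delta}.$$
Write $G_t(\theta)$ for $G$ evaluated at the $t$th transition. Up to a constant,
$$\ell_n(\theta)=\sum_tA_t(\xi)+\delta\sum_tG_t(\theta)+M(X_n;\theta)-M(X_0;\theta). \tag{A.3}$$
Lemma 2(c) applies to $A_t$, $G_t$ and their derivatives. The difference of the last two terms has mean zero and is $O_p(1)$ uniformly in $\theta$, and so are its derivatives.

(a) If $\delta_*>0$, then $n^{-1}\{\ell_n(\theta)-\ell_n(\theta_0)\}$ converges uniformly to minus the mean Kullback–Leibler divergence at $\delta_*$. This limit is continuous, and by (C.3)(i) it is maximized only at $\theta_0$. Consistency follows.

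If $\delta_*=0$, the limit is, up to a constant,
$$-\mathbb E\{\log\sigma(X_0;\xi)+\sigma^2(X_0;\xi_0)/(2\sigma^2(X_0;\xi))\}. \tag{A.4}$$
It is maximized only at $\xi_0$, so $\tilde\xi_n\to_p\xi_0$.

Next compare $\tilde\theta_n$ with $(\eta_0,\tilde\xi_n)$. The terms $A_t$ cancel, so $(n\delta)^{-1}\{\ell_n(\eta,\xi)-\ell_n(\eta_0,\xi)\}$ converges uniformly to the continuous function
$$q(\eta,\xi)=\mathbb E\{\lambda(\gamma(X_0;\xi);\eta,\xi)-\lambda(\gamma(X_0;\xi);\eta_0,\xi)\}.$$
Hence $q(\tilde\eta_n,\xi_0)\ge-o_p(1)$. Let $g=\mu_Y(\cdot;\eta,\xi_0)-\mu_Y(\cdot;\theta_0)$. Integration by parts gives $\mathbb E\{\mu_Y(Y_0;\theta_0)g(Y_0)+g'(Y_0)/2\}=0$, so that
$$q(\eta,\xi_0)=-\tfrac12\mathbb Eg^2(Y_0). \tag{A.5}$$
By (C.3)(ii), $\tilde\eta_n\to_p\eta_0$.

(b) The functions $M$ and $R$ are bounded above. So, for fixed $x_0$ and $\delta$, the density $f$ and its $\theta$-derivatives are bounded by a polynomial times a Gaussian function of $x$. We may therefore differentiate $\int f\,dx=1$ twice. It follows that the scores at $\theta_0$ are martingale differences and that $\mathbb EK_n(\theta_0)=\Gamma(\delta)$.

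By (A.3), up to terms that are uniformly $O_p\{(n\delta)^{-1}\}$ times $1$, $\sqrt\delta$ and $\delta$ respectively, the three blocks of $-K_n$ are
$$\frac1n\sum_t\nabla^2_{\eta\eta}G_t,\qquad \frac{\sqrt\delta}n\sum_t\nabla^2_{\eta\xi}G_t,\qquad \frac1n\sum_t\nabla^2_{\xi\xi}(A_t+\delta G_t).$$
Lemma 2(c) gives the assertions about $K_n$ and the continuity of $\Gamma$. The value $\Gamma(0)$ is read off from the Hessians of (A.4) and (A.5). Positive definiteness is (C.3).

(c) Let $s_t=D^{-1}\nabla\log f(X_t|X_{t-1},\delta;\theta_0)$. The $\eta$-component of $\sqrt n\,s_t$ is
$$\delta^{-1/2}\nabla_\eta\{M(X_t)-M(X_{t-1})\}+\sqrt\delta\,\nabla_\eta G_t .$$
This and the $\xi$-component have bounded moments of all orders, by Lemmas 1 and 2(a). Hence $\sum_t\mathbb E\|s_t\|^4\to0$. By Lemma 2(b), $\sum_ts_ts_t'\to_p\Gamma(\delta_*)$. These two facts give $\sum_ts_t\to_dN(0,\Gamma(\delta_*))$, by the martingale central limit theorem [Hall and Heyde (1980), Theorem 3.2].

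Expanding $\nabla\ell_n(\hat\theta_n)=0$ about $\theta_0$ and using (a) and (b) gives the representation in (c). Finally, $\sqrt nI^{1/2}(\delta)D^{-1}$ is a deterministic orthogonal matrix times $\Gamma^{1/2}(\delta)$. This gives the limit law. ∎

**Proof of Proposition 4.** We have $0\le\ell_n(\hat\theta_n)-\ell_n(\tilde\theta_n)=o_p(1)$, so $\tilde\theta_n$ is consistent. By Taylor's formula at $\hat\theta_n$, the same difference equals
$$\tfrac12(\tilde\theta_n-\hat\theta_n)'D\{\Gamma(\delta)+o_p(1)\}D(\tilde\theta_n-\hat\theta_n).$$
Hence $D(\tilde\theta_n-\hat\theta_n)\to_p0$. The same expansion with $\theta_0$ in place of $\tilde\theta_n$, together with Proposition 3(c), gives the $\chi^2_d$ limit. ∎

**Proof of Theorem 1.** Let $e=\delta^{-(J+1)}(\operatorname{Log}R^{(J)}-\log R)$. Then
$$e=-r_J\int_0^1\operatorname{Log}'(R-s\delta^{J+1}r_J)\,ds+\delta^{-(J+1)}(\operatorname{Log}R-\delta G).$$
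The first term is in $\mathcal P$ by Lemma 1. The second vanishes on the open set $\{R>1/2\}$, and off this set $\delta^{-1}\le|G|/\log2$. So $e\in\mathcal P$, and $e=-c_{J+1}/(J+1)!$ at $\delta=0$.

By Lemma 2(c), $\ell_n^{(J)}-\ell_n=\delta^{J+1}\sum_te_t$ is uniformly $O_p(n\delta^{J+1})$. This is $o_p(n\delta)$ because $J\ge1$. Proposition 3(a) gives consistency.

Both estimators are therefore interior with probability tending to one. Let $\bar K_n$ be the average of $K_n$ over the segment joining them. Subtracting their score equations and using Lemma 2(c),
$$\bar K_nD(\hat\theta_n^{(J)}-\hat\theta_n)=\delta^{J+1}D^{-1}\sum_t\nabla e_t(\hat\theta_n^{(J)})=(n\delta^{2J+1})^{1/2}\begin{pmatrix}\Gamma_\eta b_J+o_p(1)\\O_p(\sqrt\delta)\end{pmatrix}.$$
By Proposition 3(b), $\bar K_n^{-1}=\Gamma(0)^{-1}+o_p(1)$, with off-diagonal blocks $O_p(\sqrt\delta)$. Both expansions follow. ∎

**Proof of Theorem 2.** Let $L=\log n$, and let $\tilde R$ be the approximation in use. By Proposition 4, it suffices to show that
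$$n\max_{t\le n}\sup_\Theta|\tilde R/R-1|\to_p0 .$$
By Lemma 2(a), with probability tending to one, $\bar y\le CL^{1/(p+1)}$ at every transition and every $\theta$. On this event, Jensen's inequality and (C.4) give
$$1/R\le\exp\{C\delta L^{2p/(p+1)}\}.$$

For the tapered expansion, Proposition 1(b) bounds the quantity of interest by
$$\exp\Big\{C(L+\delta L^{2p/(p+1)}+z_J)-\frac{z_J^2}{2\delta}\Big\}+\exp\big\{C(L^2+z_J^2+z_J^{p+1})-J^{1-\tau}\big\}. \tag{A.6}$$

In case (i), $z_J$ is a constant multiple of $\log J$ and tends to infinity. So $Cz_J\le z_J^2/(4\delta)$ for large $n$. If $K$ is large enough, then also $z_J^2/(4\delta)\ge2C(L+\delta L^{2p/(p+1)})$. The first term of (A.6) thus tends to zero. So does the second, because $J^{1-\tau}\ge L^3$.

In case (ii), $\lambda$ has degree at most $2p$ and bounded coefficients. So (C.4) holds for every $\rho$ with the same constant, and (A.6) remains valid. Now $z_J$ is of exact order $L\log L$, and $J^{1/2}\ge L^{p+3}$. Both terms tend to zero.

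In case (iii), take $K\ge\rho^2/100$, so that $\delta L\le1$ and $1/R\le n^C$. Proposition 1(a) gives the bound $n^C(0.32)^{J}\le n^{C-K}$, where $C$ does not depend on $K$. Take $K>C$. ∎

The last two proofs use the drift $-x+\eta g(x)$, with $g$ smooth and bounded and $\sigma=1$. Let $q_s(z,\cdot)$ be the $N(e^{-s}z,(1-e^{-2s})/2)$ density, which is the transition density at $\eta=0$. Duhamel's formula gives
$$\partial_\eta f(x|x_0,\delta;0)=\int_0^\delta\!\!\int q_s(x_0,z)\,g(z)\,\partial_zq_{\delta-s}(z,x)\,dz\,ds. \tag{A.7}$$

**Proof of Theorem 3.** By Theorem 1,
$$D(\hat\theta_n^{(J)}-\hat\theta_n)=(n\delta^{2J+1})^{1/2}\{(b_J',0)'+o_p(1)\}.$$
This proves (i). Suppose that $b_J\ne0$ and $n\delta^{2J+1}\not\to0$. Along a subsequence, the right side then converges to a nonzero constant or diverges. By Proposition 3(c), (3.1) fails. This proves (ii).

For (iii), take $g(x)=\sin kx$ and $\eta_0=0$. We have $R(x|x,\delta)=\sqrt{2\pi\delta}\,f(x|x,\delta)$. In (A.7), use the reversibility $\varpi(x)q_s(x,z)=\varpi(z)q_s(z,x)$, and symmetrize under $s\leftrightarrow\delta-s$. This gives
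$$\mathbb E\,\partial_\eta R(X_0|X_0,\delta;0)=\tfrac12\mathbb E\{g(X_0)\Psi'(X_0)\},$$
where
$$\Psi(z)=\sqrt{2\pi\delta}\int_0^\delta\!\!\int q_s(z,x)q_{\delta-s}(z,x)\,dx\,ds=\delta\int_0^1\Big(\frac\delta{v_r}\Big)^{1/2}\exp\Big\{-\frac{z^2(e^{-\delta r}-e^{-\delta(1-r)})^2}{2v_r}\Big\}dr$$
and $v_r=1-(e^{-2\delta r}+e^{-2\delta(1-r)})/2$.

As power series in $\delta$, we have $v_r/\delta=1+O(\delta)$, and the exponent is $-\delta z^2\{(1-2r)^2+O(\delta)\}/2$. So the coefficient of $\delta^{J+1}$ in $\Psi$ is an even polynomial $\psi_J(z)$ with leading term $(-z^2/2)^J/\{(2J+1)J!\}$. The Taylor remainders are polynomially bounded in $z$. By Lemma 1,
$$b_J=-\tfrac12\Gamma_\eta^{-1}\mathbb E\{\sin(kX_0)\psi_J'(X_0)\}.$$
Since $X_0\sim N(0,1/2)$ and $\psi_J'$ is a nonzero odd polynomial, the expectation is $e^{-k^2/4}$ times a nonzero polynomial in $k$. Hence $b_J\ne0$ for all but finitely many $k$. ∎

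**Proof of Theorem 4.** Let $s(x_0,x)=\partial_\eta\log f(x|x_0,\delta;0)$. On $(0,\infty)^2$ it equals $\partial_\eta\log R$, so it is continuous and symmetric there. It is strictly positive there by (A.7), because $\partial_zq_r(z,x)>0$ for $z\le0<x$.

As in Lemma 1, $s(x,x)=\delta\,\mathbb E_Q\partial_\eta\Lambda$. Under $Q$, the path in (2.3) is an Ornstein–Uhlenbeck bridge from $x$ to $x$. Its marginals are Gaussian, with bounded variance and with mean at least $x/\cosh(\delta/2)$. Since $\partial_\eta\lambda$ is bounded and supported in $[-1,0]$, we get $s(x,x)\to0$ as $x\to\infty$. Thus $s$ is not constant on $(0,\infty)^2$.

Let $\mathcal T$ be the set of even $t\in[2,n-1]$ with $X_{t-1},X_t,X_{t+1}>0$. Let $\mathcal G$ be the $\sigma$-field generated by $\mathcal T$ and the $X_t$ with $t\notin\mathcal T$. Any estimator $\tilde\eta_n$ of the stated kind is $\mathcal G$-measurable. Given $\mathcal G$, the $X_t$ with $t\in\mathcal T$ are independent, with densities proportional to $q_\delta(X_{t-1},x)q_\delta(x,X_{t+1})$ on $(0,\infty)$.

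Redraw these variables independently from their conditional laws. The new sample has the same law as the old one and gives the same $\tilde\eta_n$. Let $S$ and $S'$ be the total scores of the two samples at $\eta=0$. Then
$$\mathbb E(S-S')^2=2\,\mathbb E\sum_{t\in\mathcal T}V(X_{t-1},X_{t+1}),$$
where $V(x_-,x_+)$ is the conditional variance of $s(x_-,x)+s(x,x_+)$.

Suppose $V$ vanished almost everywhere. By continuity, this sum would be constant in $x>0$ for all $x_\pm>0$. Taking $x_-=x_+$ and using symmetry would make $s$ constant on $(0,\infty)^2$, which it is not. Stationarity therefore gives $\mathbb E(S-S')^2\ge cn$ for large $n$.

Now suppose that $\tilde\eta_n$ were equivalent to the MLE. By Proposition 3(c), both $S/\sqrt n$ and $S'/\sqrt n$ would equal $\sqrt nI(\delta)\tilde\eta_n+o_p(1)$. So $(S-S')/\sqrt n\to_p0$. Burkholder's inequality gives $\mathbb ES^4=O(n^2)$, and uniform integrability then gives $\mathbb E(S-S')^2=o(n)$. This is a contradiction. ∎
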